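# Three vertices suffice: a short proof of the Milanič–Pivač dichotomy for minimal separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milanič and Pivač determined which graph classes defined by forbidden induced subgraphs on at most four vertices have polynomially many minimal separators. We give a short, self-contained proof of the complete dichotomy. One elementary lemma handles all the polynomial cases, and one construction handles all the exponential cases. The proof also shows that, in every polynomial case, each minimal separator is dominated by at most three vertices of one of its full components. This gives the uniform bound $n^4$.

## 1. Introduction

Graphs are finite, simple and non-null. "Contains" always means "contains as an induced subgraph". A graph is *$\mathcal F$-free* if it contains no member of $\mathcal F$. We write $\mathcal F\trianglelefteq\mathcal F'$ if every $\mathcal F$-free graph is $\mathcal F'$-free.

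For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. We say that $X$ *dominates* $S$ if $S\subseteq N(X)$.

A *minimal separator* of $G$ is a set $S$ that, for some two vertices $a,b$, is inclusion-minimal among the sets separating $a$ from $b$. A component of $G-S$ is *full* if it dominates $S$. A vertex can be dropped from an $a,b$-separator exactly when it has no neighbour in the component of $a$ or no neighbour in the component of $b$. Hence **$S$ is a minimal separator if and only if $G-S$ has at least two full components.**

A graph class is *tame* if the number of minimal separators of its $n$-vertex members is bounded by a polynomial in $n$.

### The theorem

There are eleven graphs on four vertices. Four of them are $K_4$, $C_4$, the claw $K_{1,3}$, and the diamond ($K_4$ minus an edge). We group the other seven as

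$$
\mathcal U=\{P_4,\ 2P_2\},\qquad
\mathcal L=\{4P_1,\ P_2+2P_1,\ P_3+P_1\},\qquad
\mathcal T=\{K_3+P_1,\ \text{paw}\},
$$

where the paw is a triangle with a pendant edge. The following table defines three families $\mathcal N_i$ and lists the set $\mathcal H_i$ of all $\mathcal N_i$-free graphs on four vertices.

| $i$ | $\mathcal N_i$ | $\mathcal H_i$ |
|---|---|---|
| 1 | $\{3P_1,\text{diamond}\}$ | $\mathcal U\cup\mathcal T\cup\{K_4,C_4\}$ |
| 2 | $\{\text{claw},K_4,C_4,\text{diamond}\}$ | $\mathcal U\cup\mathcal L\cup\mathcal T$ |
| 3 | $\{K_3,C_4\}$ | $\mathcal U\cup\mathcal L\cup\{\text{claw}\}$ |

Call a family *good* if it is

- $\{F\}$ with $F\in\mathcal U$, or
- $\{F,F'\}$ with $F\in\mathcal L\cup\{\text{claw}\}$ and $F'\in\mathcal T$, or
- $\{F,F'\}$ with $F\in\mathcal L$ and $F'\in\{K_4,C_4\}$.

**Theorem.** *For every family $\mathcal F$ of graphs with at most four vertices, the following are equivalent.*

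- **(a)** *The class of $\mathcal F$-free graphs is tame.*
- **(b)** *There is no $i\in\{1,2,3\}$ with $\mathcal N_i\trianglelefteq\mathcal F$.*
- **(c)** *$\mathcal F\trianglelefteq\mathcal F'$ for some good family $\mathcal F'$.*
- **(d)** *Every minimal separator of an $\mathcal F$-free graph is dominated by at most three vertices of one of its full components.*
- **(e)** *Every $n$-vertex $\mathcal F$-free graph has at most $n^4$ minimal separators.*

### Previous work

Milanič and Pivač [6] proved the equivalence of (a), (b) and (c) for all $\mathcal F$ other than $\{4P_1,C_4\}$ and $\{4P_1,\text{claw},C_4\}$. Section 4 recovers their exact wording. Their proof treats the tame classes separately. It uses Ramsey's theorem, structure theorems for paw-free and for $\{3P_1,C_4\}$-free graphs, a bound for cographs, several reduction rules, and case analyses around induced cycles of lengths 5, 6 and 7. One of their lower bounds uses line graphs of walls.

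Their journal paper [7] completes the dichotomy. It develops a reduction to graphs without clique cutsets and combines it with Ramsey's theorem to obtain several sufficient conditions for tameness. One of these concerns graphs of bounded clique cover number.

Gartland and Lokshtanov [5] and Gajarský et al. [4] together extended the dichotomy to all finite families $\mathcal F$. That theorem is much more general, and its proof is much longer.

### What is new

The equivalence of (a), (b) and (c) is due to [6, 7]. The contribution here is the proof, in particular Lemma 1. Instead of studying each tame class, we take one separator that violates (d) and read off the four-vertex graphs around it. They always include a whole row of the table. The argument needs no Ramsey theory, structure theorem, decomposition or induction, and it uses no cited result. Statements (d) and (e) are by-products which, to my knowledge, have not been stated before.

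Two standard devices are borrowed: taking private neighbours of a minimal set that dominates a separator, and recovering a separator from a component of $G-N[X]$. Both appear in [2, Section 3], and the first also appears in [3, Section 2]. The graphs in Lemma 2 are *creatures* in the sense of [1]. Two of them are essentially the prisms and thetas used in [6]. The remaining one replaces the line graphs of walls by two chains of triangles.

## 2. The key lemma

**Lemma 1.** *Let $A$ and $B$ be distinct full components of $G-S$. Suppose that neither $A$ nor $B$ has a subset of size at most three that dominates $S$. Then, for some $i\in\{1,2,3\}$, the graph $G$ contains every member of $\mathcal H_i$.*

*Proof.* The hypothesis gives $S\ne\emptyset$ and $|A|,|B|\ge4$. An edge of $A$ and an edge of $B$ induce $2P_2$.

No single vertex of $A$ dominates $S$, so some $s\in S$ has both a neighbour and a non-neighbour in $A$. Since $A$ is connected, it has an edge $aa'$ such that $s$ is adjacent to $a$ but not to $a'$. If $b\in B$ is a neighbour of $s$, then $b,s,a,a'$ induce $P_4$. Thus $G$ contains both members of $\mathcal U$.

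**Case 1: one of $A,B$, say $A$, is a clique.**

Take an inclusion-minimal subset of $A$ that dominates $S$, and let $a_1,a_2,a_3,a_4$ be four of its vertices. By minimality, there are $s_1,s_2,s_3,s_4\in S$ such that $a_j$ is adjacent to $s_\ell$ if and only if $j=\ell$. The sets

$$
\{a_1,a_2,a_3,a_4\},\qquad \{a_1,a_2,a_3,s_1\},\qquad \{a_1,a_2,a_3,s_4\}
$$

induce $K_4$, the paw and $K_3+P_1$, respectively.

If some $s_j$ and $s_\ell$ are adjacent, then $a_j,s_j,s_\ell,a_\ell$ induce $C_4$, so $G$ contains all of $\mathcal H_1$. Otherwise the sets

$$
\{s_1,s_2,s_3,s_4\},\qquad \{a_1,s_1,s_2,s_3\},\qquad \{a_1,a_2,s_1,s_3\}
$$

induce $4P_1$, $P_2+2P_1$ and $P_3+P_1$, respectively, so $G$ contains all of $\mathcal H_2$.

**Case 2: neither $A$ nor $B$ is a clique.**

Being connected, each of $A$ and $B$ contains $P_3$. So $G$ contains $2P_3$, and hence every member of $\mathcal L$. If $G$ contains a claw, it contains all of $\mathcal H_3$. Assume therefore that $G$ is claw-free. We find both members of $\mathcal T$, which gives all of $\mathcal H_2$.

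We claim that $G[A\cup\{s\}]$ has a triangle for some $s\in S$. Otherwise each of these graphs is triangle-free and claw-free, and so has maximum degree at most two. Then $G[A]$ is a path or a cycle, and every vertex of $A$ with a neighbour in $S$ has degree at most one in $G[A]$. There are at most two such vertices, and they dominate $S$. This contradicts the hypothesis.

Fix $s\in S$ and a triangle $K\subseteq A\cup\{s\}$. Some $b\in B$ is not adjacent to $s$: otherwise $s$, two non-adjacent vertices of $B$, and a neighbour of $s$ in $A$ would induce a claw. The vertex $b$ has no neighbour in $K$. Since $G[A\cup\{s\}\cup B]$ is connected, there is a path from $b$ to $K$. A shortest such path contains a vertex $u$ at distance one from $K$ and a neighbour $v$ of $u$ at distance two from $K$.

Now $K\cup\{v\}$ induces $K_3+P_1$. If $u$ has exactly one neighbour in $K$, then $K\cup\{u\}$ induces a paw. Otherwise $u$, $v$ and two neighbours of $u$ in $K$ induce a paw. ∎

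## 3. The construction

**Lemma 2.** *For each $i\in\{1,2,3\}$ and each $k\ge1$, there is an $\mathcal N_i$-free graph with at most $4k+2$ vertices and at least $2^k$ minimal separators.*

*Proof.* Define a graph $R$ with marked vertices $x_1,\dots,x_k$ as follows.

- For $i=1$, take $K_{k+1}$ and mark all vertices but one.
- For $i=2$, take a path $p_0p_1\cdots p_k$ and, for each $j$, add a vertex $x_j$ adjacent exactly to $p_{j-1}$ and $p_j$.
- For $i=3$, take the star $K_{1,k}$ and mark all vertices but the centre.

In each case, the unmarked vertices form a connected set that dominates the marked ones. Let $G$ consist of $R$, a disjoint copy $R'$, and the matching $x_1x_1',\dots,x_kx_k'$. It has at most $4k+2$ vertices.

Let $S$ consist of one end of each matching edge. The components of $G-S$ are $R-S$ and $R'-S$. Both are full, since each vertex of $S$ has an unmarked neighbour in its own copy and its matching partner in the other. This gives $2^k$ minimal separators.

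It remains to check that $G$ is $\mathcal N_i$-free. No matching edge lies in a triangle. A 4-cycle through a matching edge must use two matching edges, and hence an edge between two marked vertices of $R$. For $i=2,3$ there is no such edge and $R$ has no 4-cycle, so $G$ is $C_4$-free. The other conditions hold as follows.

- For $i=1$, the graph $G$ is covered by two cliques, so it is $3P_1$-free. Every edge of a diamond lies in a triangle, so an induced diamond would lie inside one of these cliques, which is impossible.
- For $i=2$, the neighbourhood of each vertex induces $P_2$, $P_2+P_1$ or $2P_2$. None of these contains $3P_1$, $K_3$ or $P_3$. So $G$ contains no claw, $K_4$ or diamond.
- For $i=3$, the graph $R$ is triangle-free, and hence so is $G$. ∎

## 4. Proof of the theorem

Let $\mathcal E$ be the set of four-vertex graphs that contain a member of $\mathcal F$. Then $\mathcal F\trianglelefteq\mathcal F'$ for every $\mathcal F'\subseteq\mathcal E$.

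**(a) ⇒ (b).** If $\mathcal N_i\trianglelefteq\mathcal F$, the graphs of Lemma 2 are $\mathcal F$-free, so the class is not tame.

**(b) ⇒ (c).** Fix $i$. By (b), some $\mathcal N_i$-free graph contains a member $F$ of $\mathcal F$, and $F$ is then itself $\mathcal N_i$-free. It follows that $F$ is contained in a member of $\mathcal H_i$. Indeed, if $F$ has four vertices then $F\in\mathcal H_i$. For $F=K_3$ use the paw, for $F=3P_1$ use $4P_1$, and for any other $F$ on at most three vertices use $P_4$.

Thus $\mathcal E$ meets each of $\mathcal H_1,\mathcal H_2,\mathcal H_3$. Since it meets $\mathcal H_2$, it meets $\mathcal U$, $\mathcal L$ or $\mathcal T$. If it meets $\mathcal U$, it includes a good family, so suppose it does not.

- If $\mathcal E$ meets $\mathcal L$, then $\mathcal H_1$ supplies a member of $\mathcal E$ in $\mathcal T\cup\{K_4,C_4\}$.
- If $\mathcal E$ meets $\mathcal T$, then $\mathcal H_3$ supplies a member of $\mathcal E$ in $\mathcal L\cup\{\text{claw}\}$.

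In either case $\mathcal E$ includes a good family.

**(c) ⇒ (d).** By the table, every good family meets every $\mathcal H_i$. So an $\mathcal F$-free graph cannot contain all the members of any $\mathcal H_i$. Apply Lemma 1.

**(d) ⇒ (e).** Let $S$ be a minimal separator of an $n$-vertex $\mathcal F$-free graph $G$. By (d), some full component $A$ has a subset $X$ that dominates $S$, where we may take $1\le|X|\le3$. Let $B$ be another full component. Since $S\subseteq N[X]\subseteq A\cup S$, the set $B$ is a component of $G-N[X]$. There are at most $n^3$ choices for $X$, then at most $n$ choices for $B$, and $S=N(B)$.

**(e) ⇒ (a).** This holds by definition. ∎

### The original formulation

The dual form of the main theorem of [6] is (a) ⇔ (b), with two families excluded. The primal form uses the list of good families with $\{4P_1,C_4\}$ replaced by $\{4P_1,C_4,\text{diamond}\}$. Call this the *original list*.

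**Corollary** (main theorem of [6]). *Let $\mathcal F$ be a family of graphs with at most four vertices, other than $\{4P_1,C_4\}$ and $\{4P_1,\mathrm{claw},C_4\}$. The class of $\mathcal F$-free graphs is tame if and only if $\mathcal F\trianglelefteq\mathcal F'$ for some $\mathcal F'$ in the original list.*

*Proof.* Every family in the original list includes a good family, which proves "if".

Conversely, suppose that the class is tame. As shown above, $\mathcal E$ includes a good family. If $\mathcal E$ includes no family of the original list, then $\{4P_1,C_4\}\subseteq\mathcal E$. Adding to this pair any further four-vertex graph except the claw gives a superset of a family in the original list. Hence $\mathcal E$ is one of the two excluded families.

Every graph on at most three vertices is contained in the paw or in $P_3+P_1$, and neither of these is in $\mathcal E$. So all members of $\mathcal F$ have four vertices. Then $\mathcal F=\mathcal E$, a contradiction. ∎

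**Remark.** The number three in (d) is best possible. The Cartesian product $K_3\,\square\,P_3$ is $\{4P_1,K_4\}$-free, and dominating its middle triangle requires all three vertices of either full component. We do not claim that the exponent in (e) is optimal.

## References

1. T. Abrishami, M. Chudnovsky, C. Dibek, S. Thomassé, N. Trotignon and K. Vušković. Graphs with polynomially many minimal separators. *J. Combin. Theory Ser. B* 152 (2022), 248–280.
2. M. Chudnovsky, M. Pilipczuk, M. Pilipczuk and S. Thomassé. On the Maximum Weight Independent Set Problem in graphs without induced cycles of length at least five. arXiv:1903.04761.
3. M. Chudnovsky, S. Thomassé, N. Trotignon and K. Vušković. Maximum independent sets in (pyramid, even hole)-free graphs. arXiv:1912.11246.
4. J. Gajarský, L. Jaffke, P. T. Lima, J. Novotná, M. Pilipczuk, P. Rzążewski and U. S. Souza. Taming graphs with no large creatures and skinny ladders. *ESA 2022*; arXiv:2205.01191.
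5. P. Gartland and D. Lokshtanov. Graph classes with few minimal separators. I. Finite forbidden induced subgraphs. *SODA 2023*; earlier version arXiv:2007.08761.
6. M. Milanič and N. Pivač. Minimal separators in graph classes defined by small forbidden induced subgraphs. *WG 2019*, LNCS 11789, 379–391; arXiv:1903.04534.
7. M. Milanič and N. Pivač. Polynomially bounding the number of minimal separators in graphs: reductions, sufficient conditions, and a dichotomy theorem. *Electron. J. Combin.* 28(1) (2021), P1.41.
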